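\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

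\title[Moments of the parabolic Anderson model on the torus]{Sharp moments of every real order for the parabolic Anderson model with colored noise on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15, Secondary 37H15, 82D60}
\keywords{Parabolic Anderson model, measure-valued initial condition, moment Lyapunov exponent, intermittency, negative moments, Hartree energy, Bogoliubov energy.}

\begin{document}

\begin{abstract}
We study the parabolic Anderson model on $\T^d$ driven by the colored noise of Chen, Ouyang and Vickery. For every real $p$ we bound the $p$-th moment from above and below by the same expression, uniformly in time, space and the initial measure. We then find the order of the moment Lyapunov exponent for all $p$ and all noise intensities. For $p\ge2$ it equals $p$ times a Hartree energy, plus a positive correction whose exact order we determine. As $p\to-\infty$ it obeys a power law with an explicit constant, which in the Coulomb case has the form of Foldy's law. In particular the solution is always fully intermittent, even if the noise has spatial mean zero.
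\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine how the moments of the \textit{parabolic Anderson model} (PAM) on the flat torus $\T^d=\R^d/2\pi\Z^d$ grow in time. Chen, Ouyang and Vickery~\cite{COV} constructed the solution for measure-valued initial data and bounded its moments of order $p\ge 2$ from above. Our aim is to identify the true rate, for every real $p$ and with no restriction on the strength or the sign of the covariance.

To be precise, let $G_t$ and $\mathsf p_t$ be the heat kernels of $\frac12\Delta$ on $\T^d$ and on $\R^d$, and let $\Z^d_*=\Z^d\setminus\{0\}$. For $\alpha>0$ and $\rho\ge0$, the Gaussian noise $\dot W$ is white in time and has spatial covariance
\begin{equation}\label{E:f}
 f_{\alpha,\rho}=\frac{\rho}{(2\pi)^d}+f,\qquad
 f(x)=\sum_{k\in\Z^d_*}c_ke^{ik\cdot x},\qquad c_k=(2\pi)^{-d}|k|^{-2\alpha}.
\end{equation}
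This is the Fourier normalization of \cite[Section~3]{COV}; the heat kernel formula in the introduction of that paper gives $2^\alpha f$, which only rescales the parameters. For $\lambda\neq0$ and a nonzero finite nonnegative measure $\mu$, we consider the It\^o mild solution of
\begin{equation}\label{E:PAM}
 \partial_tu=\tfrac12\Delta u+\lambda u\dot W\quad\text{on }(0,\infty)\times\T^d,\qquad u(0,\cdot)=\mu,
\end{equation}
and we write $J_0(t,x)=(G_t*\mu)(x)$. Our only hypothesis is that of the main theorem of \cite{COV}.

\begin{assumption}\label{A}
We have $0<\alpha<d/2$ and Dalang's condition $2(\alpha+1)>d$. We put
\[
 \beta\coloneqq d-2\alpha\in(0,\min(2,d)),\qquad \nu\coloneqq\frac{2}{2-\beta}>1 .
\]
\end{assumption}

Comparing $G_s$ with $\mathsf p_s$ in $f=\frac{2^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}(G_s-(2\pi)^{-d})\,\ud s$, one finds
\begin{equation}\label{E:Riesz}
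 f(x)=\kappa|x|^{-\beta}+O(1)\quad\text{on }[-\pi,\pi]^d,\qquad
 \kappa=\frac{\Gamma(\beta/2)}{4^\alpha\pi^{d/2}\Gamma(\alpha)} .
\end{equation}
It is proved in \cite{COV} that under Assumption~\ref{A} equation \eqref{E:PAM} has a unique solution, and that for $p\ge2$ and $\lambda^2p$ large,
\begin{equation}\label{E:COV}
 \|u(t,x)\|_p\le CJ_0(t,x)\exp\big(C(\lambda^2p)^\nu t\big).
\end{equation}
We take existence and uniqueness from there. Our first result gives an upper and a lower bound with the same exponential rate.

\begin{theorem}\label{T:Main}
The solution satisfies $u(t,x)>0$ a.s. There is a function $\gamma(p,\lambda)$, convex in $p\in\R$ and vanishing at $p=0$ and $p=1$, with the following property. Put
\[
 \gamma_\rho(p,\lambda)\coloneqq\gamma(p,\lambda)+\frac{\rho\lambda^2}{2(2\pi)^d}\,p(p-1).
\]
For every $p\in\R$ and $\lambda\ne0$ there is $C=C(d,\alpha,p,\lambda)$ such that
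\begin{equation}\label{E:Main}
 C^{-1}J_0(t,x)^p\,e^{\gamma_\rho(p,\lambda)t}\le\E\big[u(t,x)^p\big]\le C\,J_0(t,x)^p\,e^{\gamma_\rho(p,\lambda)t}
\end{equation}
for all $\rho\ge0$, all initial measures $\mu$, all $t>0$ and all $x\in\T^d$.
\end{theorem}

The remaining theorems describe $\gamma$. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend \emph{only on $d$ and $\alpha$}. For a signed measure or function $\sigma$ on $\T^d$, let $\widehat\sigma(k)=\int e^{-ik\cdot x}\sigma(\ud x)$ and
\[
 Q(\sigma)\coloneqq\sum_{k\in\Z_*^d}c_k|\widehat\sigma(k)|^2=\iint f(x-y)\,\sigma(\ud x)\sigma(\ud y).
\]
For $\theta>0$ define the \textit{Hartree energy}
\[
 \cE(\theta)\coloneqq\sup\big\{\cH_\theta(g):g\in H^1(\T^d;\R),\ \|g\|_2=1\big\},\qquad
 \cH_\theta(g)\coloneqq\frac\theta2Q(g^2)-\frac12\|\nabla g\|_2^2 .
\]
Let $\cE_*$ be the same supremum on $\R^d$, with $\theta=1$ and $\kappa|x|^{-\beta}$ in place of $f$. We also set
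\[
 \omega(\theta)\coloneqq\theta^2(1+\theta)^{\nu-2}.
\]

\begin{theorem}\label{T:High}
For all real $p\ge2$ and all $\lambda\ne0$, with $\theta=\lambda^2(p-1)$,
\begin{equation}\label{E:High}
 \gamma(p,\lambda)-p\,\cE(\theta)\asymp\omega(\theta).
\end{equation}
There is $\theta_c\in(0,\infty)$ such that $\cE(\theta)=0$ for $\theta\le\theta_c$ and $\cE(\theta)>0$ for $\theta>\theta_c$. Moreover $\theta^{-\nu}\cE(\theta)\to\cE_*\in(0,\infty)$ as $\theta\to\infty$. In particular, for all $\rho\ge0$ and $\lambda\ne0$,
\[
 \lim_{p\to\infty}\frac{\gamma_\rho(p,\lambda)}{p\,(\lambda^2p)^\nu}=\cE_* .
\]
\end{theorem}

\begin{remark}
Thus $\cE_*$ is the optimal constant in the exponent of \eqref{E:COV} as $p\to\infty$. The theorem also exhibits a threshold that \eqref{E:COV} does not show. For $\theta\le\theta_c$, the critical value included, we have $\gamma\asymp\theta^2$, which is bounded in $p$. For fixed $\theta>\theta_c$, the exponent $\gamma$ grows linearly in $p$.
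\end{remark}

Negative moments are governed by a different quantity. With $a_k=|k|^2/2$, let
\begin{equation}\label{E:B}
 \cB(\theta)\coloneqq\frac12\sum_{k\in\Z^d_*}\Big(a_k+\theta c_k-\sqrt{a_k^2+2\theta a_kc_k}\Big),
 \qquad \nu_-\coloneqq\frac{d+2}{2\alpha+2}\in(1,2).
\end{equation}
One has $\cB(\theta)\asymp\min(\theta^2,\theta^{\nu_-})$; see Section~\ref{S:End}.

\begin{theorem}\label{T:Low}
For all $\lambda\ne0$,
\begin{align}
 \gamma(p,\lambda)&\asymp p(p-1)\,\omega(\lambda^2) &&\text{for } p\in[-1,2]\setminus\{0,1\},\label{E:Mid}\\
 \gamma(-q,\lambda)&\asymp\cB(\lambda^2q)+q\,\omega(\lambda^2) &&\text{for } q\ge1.\label{E:Neg}
\end{align}
\end{theorem}

\begin{remark}
Theorems~\ref{T:High} and~\ref{T:Low} give the order of $\gamma_\rho(p,\lambda)$ for all values of $(p,\lambda,\rho)$. For $1\le p<r$, convexity and $\gamma_\rho(r,\lambda)>0$ imply $\gamma_\rho(p,\lambda)\le\frac{p-1}{r-1}\gamma_\rho(r,\lambda)<\frac pr\gamma_\rho(r,\lambda)$. So the solution is \textit{fully intermittent} for every $\rho\ge0$, $\lambda\ne0$ and $\mu$. This covers the two cases left open in the introduction of \cite{COV}, namely $\rho=0$ and rough initial data.
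\end{remark}

The constant can also be computed at the negative end.

\begin{theorem}\label{T:Foldy}
If $\lambda^2q\to\infty$ and $q|\lambda|^{-\nu d}\to\infty$, in particular if $q\to\infty$ with $\lambda\ne0$ fixed, then
\[
 \frac{\gamma(-q,\lambda)}{(\lambda^2q)^{\nu_-}}\longrightarrow
 \cB_*\coloneqq\frac{|\mathbb S^{d-1}|\,\Gamma(-\nu_-)\,\Gamma(\nu_--\frac12)}{16\sqrt\pi\,(1+\alpha)}\Big(\frac{4}{(2\pi)^d}\Big)^{\nu_-}.
\]
\end{theorem}

\begin{remark}
The number $-\cB(\theta)$ is the Bogoliubov energy of bosons that repel each other through $f$. For $d=3$ and $\alpha=1$, $f$ is the periodic Coulomb potential and $\nu_-=5/4$. This is the exponent of Foldy's law for the energy density of the charged Bose gas \cite{Fol,LS}. We use no result on the Bose gas, since negative moments do not correspond to a particle system.
\end{remark}

Two observations drive the proofs. For an integer $n\ge2$, $\gamma(n,\lambda)$ is the top eigenvalue of an $n$-particle Schr\"odinger operator. The equation itself supplies approximate top eigenfunctions whose squares are \emph{exact} mixtures of product measures. This reduces the upper bound in \eqref{E:High} to an estimate for independent samples. For negative orders, the law of the noise tilted by a negative power of a partition function is more log-concave than the Gaussian law, and translation invariance makes it centered. Large fields are therefore suppressed however large $q$ is, and a Taylor expansion on short time intervals can be justified.

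\bigskip
The model of \cite{COV} has since been studied on other spaces. H.~Chen and Ouyang \cite{CO} and H.~Chen, Neel and Ouyang \cite{CNO} treat compact manifolds. The latter paper proves an exponential upper bound for $p\ge2$ and, if $\rho>0$, positivity of the lower Lyapunov exponent for measure-valued data; the rates are not identified. On unbounded spaces with sub-Gaussian heat kernels, Baudoin, H.~Chen, Li Chen and Kj\ae rsgaard \cite{BCCK} show that the exponents exist for $p\ge1$ and bounded data, and find their order for $p\ge2$. On $\R^d$, the leading term of the high moments is due to X.~Chen \cite{Che}; see also \cite{HLN}. For white noise on the line, all exponents of positive order are known \cite{DT,GL}, and on the circle there are replica computations of Brunet and Derrida \cite{BD}. Gu and Komorowski \cite{GK} prove a central limit theorem for $\log u$ on the torus.

In the theory of mean-field bosons, the Hartree term is known in great generality \cite{LNR}. The next term is computed in \cite{LNSS,BS} for a fixed interaction, under uniqueness and nondegeneracy assumptions on the optimizer. Estimate \eqref{E:High} gives only the order of that term, but it needs no such assumption and is uniform in $\theta$. We have not found Theorems~\ref{T:Main}, \ref{T:High}, \ref{T:Low} or~\ref{T:Foldy} in the literature. Our proofs use the flat structure, and we make no claim for other manifolds. Borrowed arguments are credited where they occur.

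\bigskip
Section~\ref{S:Prelim} contains estimates on bounded time intervals, from which Theorem~\ref{T:Main} is deduced in Section~\ref{S:Main}. Theorem~\ref{T:High} is proved in Section~\ref{S:High}. Sections~\ref{S:Lower} and~\ref{S:Upper} bound $|\gamma|$ from below and from above for orders less than one, and Section~\ref{S:End} completes the proofs of Theorems~\ref{T:Low} and~\ref{T:Foldy}. Two analytic lemmas are proved in Appendix~\ref{S:App}.

\section{Preliminary -- partition functions on bounded time intervals}\label{S:Prelim}

The constant term in \eqref{E:f} adds an independent, spatially constant noise. It multiplies $u$ by an independent geometric Brownian motion with $p$-th moment $\exp(\frac12(2\pi)^{-d}\rho\lambda^2p(p-1)t)$. So \emph{from now on $\rho=0$}, and by symmetry $\lambda>0$. We often write $\gamma(p)$ for $\gamma(p,\lambda)$. The symbol $\|\cdot\|_r$ is the norm of $L^r(\Omega)$ for random variables and of $L^r(\T^d)$ for functions, and $\fint=(2\pi)^{-d}\int_{\T^d}$. Expectation over Brownian paths or auxiliary samples is denoted by $\bE$.

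We use four standard facts. Here $\xi$ is a finite-dimensional standard Gaussian vector.
\begin{enumerate}
\item[(G1)] If $X_\lambda=\sum_n\lambda^nX_n$ with $X_n$ in the $n$-th Wiener chaos, then $\|X_\lambda\|_p\le\|X_{\tilde\lambda}\|_r$ whenever $p\ge r\ge2$ and $\lambda^2(p-1)=\tilde\lambda^2(r-1)$. This is Nelson's hypercontractivity, in the form applied to the PAM by L\^e \cite{Le}.
\item[(G2)] Under a law with a log-concave density with respect to that of $\xi$, every $L$-Lipschitz function $F$ satisfies $\E e^{F-\E F}\le e^{L^2/2}$ \cite[Chapter~5]{BGL}. The same holds for Wiener measure and the Cameron--Martin norm.
\item[(G3)] If $F$ is smooth, convex and Lipschitz, then $\log\E e^{-F(\xi)}\le-\E F(\xi)+\frac12\E|\nabla F(\xi)|^2$. Indeed, Bobkov and G\"otze \cite{BG} prove $\E\exp(\inf_y[\phi(y)+\frac12|\xi-y|^2])\le e^{\E\phi(\xi)}$, and for $\phi=-F+\frac12|\nabla F|^2$ the infimum is at least $-F(\xi)$.
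\item[(G4)] If $F(x,y)$ is jointly convex, then $x\mapsto-\log\E e^{-F(x,\xi)}$ is convex \cite{Pre}.
\end{enumerate}

With independent standard Brownian motions $w^{k,1},w^{k,2}$, one pair for each $\{k,-k\}$,
\[
 W(\ud s,x)=\sum_{\{k,-k\}}\sqrt{2c_k}\,\big(\cos(k\cdot x)\,\ud w^{k,1}_s+\sin(k\cdot x)\,\ud w^{k,2}_s\big).
\]
For a finite symmetric set $S\subset\Z^d_*$, let $W_S$ and $f_S$ be the partial sums over $S$. For a path $B$ on $[0,t]$ put $\cX_S(B)=\exp(\lambda\int_0^tW_S(\ud s,B_s)-\frac12\lambda^2tf_S(0))$. Then
\[
 \E\big[\cX_S(B)\cX_S(\widetilde B)\big]=e^{L_S},\qquad L_S\coloneqq\lambda^2\int_0^tf_S(B_s-\widetilde B_s)\,\ud s .
\]
A \textit{pinned law} is the law of a Brownian bridge in $\R^d$ on $[0,t]$, possibly conditioned also on its position at one intermediate time.

\begin{lemma}\label{L:Overlap}
Let $0<b<\min(2,d)$ and $t\le T$. Let $\phi_s(x)=\sum_{k\in S}\phi_k(s)e^{ik\cdot x}$ be real, with $|\phi_k(s)|\le|k|^{b-d}$. Let $B,\widetilde B$ be independent Brownian motions, or independent paths with the same pinned law. Then for every $a>0$,
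\[
 \bE\exp\Big(a\,t^{b/2-1}\Big|\int_0^t\phi_s(B_s-\widetilde B_s)\,\ud s\Big|\Big)\le C(a,b,d,T).
\]
\end{lemma}

\begin{proof}
Splitting the sum at $|k|=s^{-1/2}$ gives $\sum_{k\ne0}|k|^{b-d}e^{-s|k+l|^2}\le Cs^{-b/2}$ for all $l\in\Z^d$ and $s\le T$. For Brownian motions, the $n$-th moment of the integral is therefore at most
\[
 n!\int_{0=s_0<\dots<s_n<t}\ \sum_{k_1,\dots,k_n}\prod_{j=1}^n|k_j|^{b-d}e^{-(s_j-s_{j-1})|k_j+\dots+k_n|^2}\ud s_1\cdots\ud s_n
 \le\frac{n!\,(Ct^{1-b/2})^n}{\Gamma(1+n(1-b/2))}.
\]
Use $e^{|x|}\le2\cosh x$ and sum over even $n$. In the pinned case, $(B-\widetilde B)/\sqrt2$ consists of one or two bridges from $0$ to $0$. Each half of such a bridge, run from its pinned end, has density at most $2^{d/2}$ with respect to Brownian motion. H\"older's inequality completes the proof.
\end{proof}

For a pinned law, $\bE\cX_S(B)$ is thus an $L^2$-bounded martingale as $S\uparrow\Z^d_*$. Let $Z_t(x,y)$ be its limit for the bridge from $x$ to $y$. By the chaos expansion, the solution driven by $W_S$ is $\E[u\,|\,W_S]$. Its classical Feynman--Kac formula therefore passes to the limit:
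\begin{equation}\label{E:FK}
 u(t,y)=\int_{\T^d}U_{0,t}(x,y)\,\mu(\ud x),\qquad
 U_{0,t}(x,y)\coloneqq\sum_{n\in\Z^d}\mathsf p_t(y+2\pi n-x)\,Z_t(x,y+2\pi n).
\end{equation}
Define $U_{s,t}$ likewise from the noise on $[s,t]$. These kernels satisfy the Chapman--Kolmogorov equation, are stationary in space and time, and are independent over disjoint time intervals.

To use convexity we pass to finitely many variables. Let $(\varphi_l)$ be an orthonormal basis of $L^2[0,t]$. For $j=(\{k,-k\},i,l)$ with $k\in S$, $i\in\{1,2\}$ and $l\le l_0$, put $\xi_j=\int_0^t\varphi_l\,\ud w^{k,i}$ and
\[
 h_j(B)=\lambda\sqrt{2c_k}\int_0^t\varphi_l(s)\cos(k\cdot B_s)\,\ud s\qquad(\text{with $\sin$ if $i=2$}).
\]
Bessel's inequality gives $|h|^2\le\lambda^2tf_S(0)$. For any path law,
\[
 \E\big[\bE\cX_S(B)\,\big|\,\xi\big]=\bE\,e^{h\cdot\xi-|h|^2/2}.
\]
We call this a \textit{truncation}. Its logarithm is a smooth, convex, Lipschitz function of $\xi$.

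\begin{lemma}\label{L:Z}
Let $t\le T$ and $\epsilon^2\coloneqq\lambda^2t^{1-\beta/2}\le\epsilon_0^2$. Let $Z$ be $Z_t(x,y)$, or a truncation for a pinned law. For $r\ge2$ there is $C=C(d,\alpha,r,T,\epsilon_0)$ such that
\[
 \|Z-1\|_r\le C\epsilon,\qquad\|1/Z\|_r\le C .
\]
For a truncation, we also have $|\bE h|\le C\epsilon$.
\end{lemma}

\begin{proof}
By martingale convergence and Fatou's lemma it suffices to treat truncations. Jensen's inequality, (G1) and Lemma~\ref{L:Overlap} with $b=\beta$ give $\|Z-1\|_r^2\le\bE e^{(r-1)L_S}-1\le C\epsilon^2$. The first chaos of $Z$ is $(\bE h)\cdot\xi$, so $|\bE h|\le\|Z-1\|_2$.

For negative moments we use Talagrand's concentration argument, as in \cite{MF}. Since $n\le 2^n$, the chaos expansion gives $\E|\nabla Z|^2\le\bE e^{2L_S}\le C$. By the Paley--Zygmund and Markov inequalities, $A=\{Z\ge\frac12,\ |\nabla Z|\le C_1\}$ has probability at least $c$ for a suitable $C_1$. By convexity, $\log Z(\xi)\ge-\log2-2C_1\operatorname{dist}(\xi,A)$. This distance is $1$-Lipschitz and vanishes with probability at least $c$, so (G2) bounds its exponential moments.
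\end{proof}

The next lemma is the analogue for our noise of bounds used in \cite{GK}.

\begin{lemma}\label{L:Sup}
For $\lambda\le\lambda_0$, the field $R(x,y)=U_{0,1}(x,y)/G_1(x-y)$ has a continuous positive version, and for every $r\ge2$,
\[
 \big\|\sup|R-1|\big\|_r\le C\lambda,\qquad\big\|\sup 1/R\big\|_r\le C,\qquad C=C(d,\alpha,r,\lambda_0).
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ with $b=\beta+\delta<\min(2,d)$, and let $D=|x-x'|+|y-y'|\le1$. For the noise $W_S$ we have $\E|Z_1(x,y)-Z_1(x',y')|^2=2\bE[e^{L_S}-e^{L'_S}]$. Here $L_S'$ is defined with $f_S(\cdot+v_s)$ in place of $f_S$, for an affine function $v$ with $|v_s|\le D$. The Fourier coefficients of $f_S-f_S(\cdot+v_s)$ are at most $CD^\delta|k|^{b-d}$. So Lemma~\ref{L:Overlap} and (G1) give
\[
 \|Z_1(x,y)-Z_1(x',y')\|_r\le C\lambda D^{\delta/2}.
\]
By \eqref{E:FK}, $R-1$ is a convex combination of the variables $Z_1(x,y+2\pi n)-1$, and the gradients of the weights have a bounded absolute sum. Hence $R$ satisfies the same increment bound. Lemma~\ref{L:Z} and Jensen's inequality give $\|R-1\|_r\le C\lambda$ and $\|1/R\|_r\le C$ at each point. By H\"older's inequality, $1/R$ satisfies the increment bound too. Apply Kolmogorov's criterion to $R$ and $1/R$ with $r$ large.
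\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Main}

Let $M_{s,t}=\fint\ud x\int\ud y\,U_{s,t}(x,y)$, with $M_{t,t}=1$, and let $M_t=M_{0,t}$. Thus $M_t=\fint u(t,y)\,\ud y$ when $u(0,\cdot)=1$. In this section constants may depend on $p$ and $\lambda$.

For $t\le3$, both $u(t,x)/J_0(t,x)$ and $M_t$ are averages of variables $Z_t(\cdot,\cdot)$ with deterministic weights. By Lemma~\ref{L:Z} and Jensen's inequality, their moments of each real order are bounded above. They are also bounded below, since $\E[X^p]\,\E[X^{-p}]\ge1$. This proves \eqref{E:Main} for $t\le3$, whatever the value of $\gamma$.

By the Chapman--Kolmogorov equation, for $s,t\ge0$,
\[
 \inf U_{s,s+1}\le\frac{M_{0,s+t+1}}{(2\pi)^dM_{0,s}M_{s+1,s+t+1}}\le\sup U_{s,s+1}.
\]
By independence and Lemma~\ref{L:Sup}, the function $m(t)=\log\E M_{t-1}^p$ satisfies $|m(s+t)-m(s)-m(t)|\le C$ for $s,t\ge1$. It is also locally bounded. Fekete's lemma, applied to $m+C$ and $m-C$, shows that
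\begin{equation}\label{E:gamma}
 \gamma(p,\lambda)\coloneqq\lim_{t\to\infty}\frac1t\log\E M_t^p
\end{equation}
exists and that $|m(t)-\gamma t|\le C$. For $t\ge3$ we have in the same way
\[
 \inf U_{0,1}\,\inf U_{t-1,t}\le\frac{u(t,x)}{(2\pi)^d\mu(\T^d)M_{1,t-1}}\le\sup U_{0,1}\,\sup U_{t-1,t},
\]
and $J_0(t,x)\asymp\mu(\T^d)$. This gives positivity and \eqref{E:Main}. Convexity follows from H\"older's inequality, and $\gamma(1)=0$ because $\E M_t=1$. \qed

\section{Moments of order at least two}\label{S:High}

From now on, constants depend only on $d$ and $\alpha$ unless stated otherwise. For $0<\ell\le1$ define
\[
 \|g\|_{(\ell)}^2=\|g\|_2^2+\ell^2\|\nabla g\|_2^2,\qquad
 [V]_\ell=\sup\Big\{\Big|\int Vg_1g_2\Big|:\|g_1\|_{(\ell)},\|g_2\|_{(\ell)}\le1\Big\}.
\]
The next two lemmas are proved in Appendix~\ref{S:App}.

\begin{lemma}\label{L:Form}
Let $\sigma$ be a probability measure on $\T^d$, and let $\sigma_m$ be the empirical measure of $m$ independent samples from $\sigma$. Then
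\[
 [f*\sigma]_\ell\le C\ell^{-\beta},\qquad\bE\,[f*(\sigma_m-\sigma)]_\ell^2\le C\ell^{-2\beta}/m .
\]
\end{lemma}

\begin{lemma}\label{L:Hartree}
The supremum defining $\cE(\theta)$ is attained. The function $\cE$ is nonnegative, continuous and nondecreasing. It vanishes for small $\theta$, and $\theta^{-\nu}\cE(\theta)\to\cE_*\in(0,\infty)$ as $\theta\to\infty$.
\end{lemma}

For the rest of this section fix $\theta>0$ and set
\[
 \ell=(1+\theta)^{-\nu/2},\quad\vartheta=\frac{\theta}{1+\theta},\qquad\text{so that}\quad
 \theta\ell^{-\beta}=\vartheta\ell^{-2},\quad\omega(\theta)=\vartheta^2\ell^{-2}.
\]
Applying Lemma~\ref{L:Form} to Dirac masses, and then at a small multiple of $\ell$, we get
\begin{equation}\label{E:Hardy}
 \|f*g^2\|_\infty\le C\ell^{-\beta}\|g\|_{(\ell)}^2,\qquad
 \theta\Big|\int(f*\sigma)g^2\Big|\le\frac14\|\nabla g\|_2^2+C\ell^{-2}\|g\|_2^2 .
\end{equation}
The operator $H_\sigma=\frac12\Delta+\theta f*\sigma$ has a Kato class potential. Hence it has eigenvalues $\Lambda_1(\sigma)>\Lambda_2(\sigma)\ge\cdots$ and a positive top eigenfunction \cite{Sim}. Testing with constants gives $\Lambda_1(\sigma)\ge0$. By \eqref{E:Hardy},
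\begin{equation}\label{E:Apriori}
 \|g\|_2=1\ \text{ and }\ \langle g,H_\sigma g\rangle\ge-\ell^{-2}\quad\Longrightarrow\quad\|g\|_{(\ell)}\le C .
\end{equation}
If $Q(\sigma)<\infty$, we put $z(\sigma)=\cE(\theta)+\frac\theta2Q(\sigma)\ge0$. Completing the square gives, for $\|g\|_2=1$,
\begin{equation}\label{E:Square}
 z(\sigma)-\langle g,H_\sigma g\rangle=\big(\cE(\theta)-\cH_\theta(g)\big)+\frac\theta2Q(\sigma-g^2).
\end{equation}
Both terms on the right are nonnegative, so $\Lambda_1(\sigma)\le z(\sigma)$. We need a quantitative version for $\Lambda_2$.

\begin{lemma}\label{L:Mass}
Given $c_1,C_1>0$, there are $c,C>0$, independent of $\ell$, such that the following hold.
\begin{enumerate}
\item If $\|g\|_2=1$, $\|g\|_{(\ell)}\le C_1$ and $Q(g^2)\ge c_1\ell^{-\beta}$, then there is a set $A$ with $|A|\le C\ell^d$ and $\int_Ag^2\ge c$.
\item If $\int\phi=0$, $\|\nabla\phi\|_1\le C_1/\ell$, and $\int_A|\phi|\ge c_1$ for a set with $|A|\le C_1\ell^d$, then $Q(\phi)\ge c\ell^{-\beta}$.
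\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A=\{g^2>\delta\ell^{-d}\}$, so that $|A|\le\ell^d/\delta$. Use $|f(x)|\le C|x|^{-\beta}$ and split the convolution at distance $\ell\delta^{-1/d}$ to get $|f*(g^2\mathbf 1_{A^c})|\le C\delta^{\beta/d}\ell^{-\beta}$. With \eqref{E:Hardy}, this gives $Q(g^2)\le C\ell^{-\beta}(\delta^{\beta/d}+\int_Ag^2)$. Take $\delta$ small.

(2) By Parseval's identity, $\|G_s*\phi\|_2^2\le Cs^{-\alpha}Q(\phi)$. Hence
\[
 c_1\le\|\phi-G_s*\phi\|_1+|A|^{1/2}\|G_s*\phi\|_2\le C\sqrt s/\ell+C\ell^{d/2}s^{-\alpha/2}Q(\phi)^{1/2}.
\]
Take $s$ to be a small multiple of $\ell^2$.
\end{proof}

\begin{lemma}\label{L:Gap}
For every probability measure $\sigma$ with $Q(\sigma)<\infty$, we have $\Lambda_2(\sigma)\le z(\sigma)-c\ell^{-2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Hartree}, $\cE(\theta)+\frac14\ge2c_0\ell^{-2}$ for some $c_0\in(0,1]$. Let $D=z(\sigma)-\Lambda_2(\sigma)$. We may assume $D\le c_0\ell^{-2}$.

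A second eigenfunction changes sign. Let $g_\pm$ be its positive and negative parts, normalized in $L^2$. Testing the eigenvalue equation with them gives $\langle g_\pm,H_\sigma g_\pm\rangle=\Lambda_2(\sigma)\ge-\ell^{-2}$. By \eqref{E:Apriori} and \eqref{E:Square},
\[
 \|g_\pm\|_{(\ell)}\le C,\qquad\cH_\theta(g_\pm)\ge\cE(\theta)-D,\qquad\theta Q(\sigma-g_\pm^2)\le2D .
\]
One of the two functions, say $g_+$, vanishes on at least half of the torus. Poincar\'e's inequality then gives $\|\nabla g_+\|_2^2\ge\frac12$, so that
\[
 \frac\theta2Q(g_+^2)\ge\cE(\theta)-D+\frac14\ge c_0\ell^{-2}.
\]
It follows that $Q(g_+^2)\ge c\ell^{-\beta}$. Since $Q(g_+^2)\le C\ell^{-\beta}$, it also follows that $\vartheta\ge c$. Now apply Lemma~\ref{L:Mass} to $g_+$ and $\phi=g_+^2-g_-^2$, noting that $|\phi|\ge g_+^2$. We obtain $c\ell^{-2}\le\theta Q(g_+^2-g_-^2)\le8D$.
\end{proof}

\begin{proposition}\label{P:Sample}
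If $Q(\sigma)<\infty$ and $m\ge1$, then $\bE\Lambda_1(\sigma_m)\le z(\sigma)+C\omega(\theta)/m$.
\end{proposition}

\begin{proof}
Let $g$ and $\phi$ be the normalized top eigenfunctions of $H_\sigma$ and $H_{\sigma_m}$. Write $\phi=ag+\phi^\perp$ with $\phi^\perp\perp g$, and let $y=\|\phi^\perp\|_{(\ell)}$. By \eqref{E:Apriori}, $\|g\|_{(\ell)}$ and $y$ are at most $C$.

The quantity $\langle\phi^\perp,(z(\sigma)-H_\sigma)\phi^\perp\rangle$ is at least $c\ell^{-2}\|\phi^\perp\|_2^2$ by Lemma~\ref{L:Gap}. It is at least $\frac14\|\nabla\phi^\perp\|_2^2-C\ell^{-2}\|\phi^\perp\|_2^2$ by \eqref{E:Hardy}. A convex combination of these bounds, together with $\Lambda_1(\sigma)\le z(\sigma)$, gives
\[
 \langle\phi,H_\sigma\phi\rangle\le z(\sigma)-c\ell^{-2}y^2 .
\]
Let $V=\theta f*(\sigma_m-\sigma)$. Since $\phi^2-g^2=-\|\phi^\perp\|_2^2\,g^2+2ag\phi^\perp+(\phi^\perp)^2$, we have $|\int V(\phi^2-g^2)|\le C[V]_\ell\,y$. Therefore
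\[
 \Lambda_1(\sigma_m)\le z(\sigma)+\int Vg^2+C[V]_\ell\,y-c\ell^{-2}y^2\le z(\sigma)+\int Vg^2+C\ell^2[V]_\ell^2 .
\]
The integral has mean zero, because $g$ does not depend on the samples. By Lemma~\ref{L:Form}, $\ell^2\bE[V]_\ell^2\le C\theta^2\ell^{2-2\beta}/m=C\omega(\theta)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:High}]
By Lemma~\ref{L:Hartree}, only \eqref{E:High} remains to be proved. First let $p=n\ge2$ be an integer and $\theta=\lambda^2(n-1)$. On $L^2(\T^{nd})$ consider
\[
 \bH=\frac12\sum_i\Delta_i+\lambda^2\sum_{i<j}f(x_i-x_j).
\]
Let $u(0,\cdot)=1$. The Feynman--Kac formula for moments reads
\begin{equation}\label{E:psi}
 \psi_t(x_1,\dots,x_n)\coloneqq\E\prod_iu(t,x_i)=(e^{t\bH}1)(x_1,\dots,x_n).
\end{equation}
For $W_S$ this is a Gaussian computation. It passes to the limit along cubes $S$, since $f_S\to f$ in $L^1$ and Lemma~\ref{L:Overlap} gives uniform integrability. We have $\E M_t^n=(2\pi)^{-nd}\int\psi_t$, and the top eigenfunction of $\bH$ is positive. So $\gamma(n)$ is the top eigenvalue of $\bH$, and $\langle\psi,\bH\psi\rangle\to\gamma(n)$ as $t\to\infty$ for $\psi=\psi_t/\|\psi_t\|_2$.

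\medskip\noindent\textbf{Step 1. Upper bound.}
We begin with a one-particle decomposition in the manner of L\'evy-Leblond \cite{LL}. Let $L=\frac1{n-1}\sum_{j\ge2}\delta_{x_j}$. Since $\psi$ is symmetric,
\begin{align*}
 \frac1n\langle\psi,\bH\psi\rangle
 &=\int\Big(-\frac12|\nabla_1\psi|^2+\theta(f*L)(x_1)\psi^2-\frac\theta2f(x_1-x_2)\psi^2\Big)\\
 &\le\int\Big(\Lambda_1(L)-\frac\theta2f(x_1-x_2)\Big)\psi^2 .
\end{align*}
If $\tilde u$ is an independent copy of $u$, then \eqref{E:psi} gives $\psi_t^2=\E\prod_i(u\tilde u)(t,x_i)$. So the probability density $\psi^2$ is a mixture of products $\sigma^{\otimes n}$, where $\sigma=u\tilde u/\int u\tilde u$ lies in $L^2(\T^d)$. Under $\sigma^{\otimes n}$, the last bracket has mean $\bE\Lambda_1(\sigma_{n-1})-\frac\theta2Q(\sigma)$. By Proposition~\ref{P:Sample}, this is at most $\cE(\theta)+C\omega(\theta)/(n-1)$. Hence $\gamma(n)\le n\cE(\theta)+C\omega(\theta)$.

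\medskip\noindent\textbf{Step 2. Lower bound.}
Let $g$ attain $\cE(\theta)$. Then $\|g\|_{(\ell)}\le C$, by \eqref{E:Apriori} with $\sigma=g^2$. There is a set $A$ with $|A|\le C\ell^d$ and $\int_Ag^2\ge c$. Indeed, if $\theta\le2\theta_c$ we take $A=\T^d$. Otherwise $\frac\theta2Q(g^2)\ge\cE(\theta)\ge c\ell^{-2}$, and Lemma~\ref{L:Mass}(1) applies.

Choose $k\in\Z^d_*$ with $4\|\nabla g\|_2\le|k|\le C/\ell$. Integration by parts gives $|\widehat{g^2}(k)|\le\frac12$. So $e^{-ik\cdot x}-\widehat{g^2}(k)$ has modulus at least $\frac12$, and its real or its imaginary part $\chi$ satisfies $\int_A|\chi|g^2\ge c$. Let $v=\chi g/\|\chi g\|_2$. Then $v\perp g$ and $\|v\|_{(\ell)}\le C$, and Lemma~\ref{L:Mass}(2) gives $Q(gv)\ge c\ell^{-\beta}$.

Let $\Psi_0=g^{\otimes n}$, and let $\Psi_{ij}$ be the same product with $v$ in positions $i$ and $j$. These functions are orthonormal. Put $\Psi_2=\binom n2^{-1/2}\sum_{i<j}\Psi_{ij}$. Then
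\[
 \langle\Psi_0,\bH\Psi_0\rangle=n\cE(\theta),\qquad
 \langle\Psi_0,\bH\Psi_2\rangle=\lambda^2\tbinom n2^{1/2}Q(gv)\ge c\vartheta\ell^{-2}.
\]
The number $\langle\Psi_{ij},\bH\Psi_{ij}\rangle$ differs from $n\cE(\theta)$ in two kinetic terms of size $O(\ell^{-2})$ and in $2n-3$ pair terms of size $O(\lambda^2\ell^{-\beta})$. The matrix elements between distinct $\Psi_{ij}$ equal $0$ or $\lambda^2Q(gv)\ge0$. Hence $\langle\Psi_2,\bH\Psi_2\rangle\ge n\cE(\theta)-C\ell^{-2}$. For a small constant $\delta$, the test function $\Psi_0+\delta\vartheta\Psi_2$ now gives
\[
 \gamma(n)-n\cE(\theta)\ge\frac{2c\delta-C\delta^2}{1+\delta^2\vartheta^2}\,\vartheta^2\ell^{-2}\ge c'\omega(\theta).
\]

\medskip\noindent\textbf{Step 3. Real orders.}
Fix $\theta$. By (G1) and \eqref{E:gamma}, the function $p\mapsto p^{-1}\gamma\big(p,\sqrt{\theta/(p-1)}\big)-\cE(\theta)$ is nonincreasing on $[2,\infty)$. At integers $n$ it is $\asymp\omega(\theta)/n$. Comparing $p$ with $\lfloor p\rfloor$ and $\lceil p\rceil$ proves \eqref{E:High}.
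\end{proof}

\section{Lower bounds for the size of the exponent}\label{S:Lower}

We change the law of the noise by damping finitely many modes. Let $S\subset\Z^d_*$ be finite and symmetric. Let $A_k=A_{-k}\ge0$ and $E_k=a_k+A_k$ for $k\in S$. For each of the $|S|$ Brownian motions $w=w^{k,i}$ with $k\in S$, let $X$ solve $\ud X=-a_kX\,\ud s+\ud w$ with $X_0=0$. Let $\Q$ have density
\[
 \cD=\prod_w\exp\Big(-A_k\int_0^tX\,\ud w-\frac{A_k^2}2\int_0^tX^2\,\ud s\Big).
\]
Under $\Q$ we have $\ud w=\ud\tilde w-A_kX\,\ud s$ with independent Brownian motions $\tilde w$, and $X$ is an Ornstein--Uhlenbeck process with rate $E_k$. Hence
\begin{equation}\label{E:Ent}
 \E^\Q\log\cD\le t\sum_{k\in S}\frac{A_k^2}{4E_k}.
\end{equation}

\begin{lemma}\label{L:Tilt}
Let $D=\lambda^2\sum_{k\in S}c_kA_k/(2E_k)$ and $k_0=\min_{k\in S}|k|$. Then
\[
 \limsup_{t\to\infty}\frac1t\log\E^\Q M_t\le-D+\frac{8D^2}{k_0^2}.
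\]
Consequently, for every $q>0$,
\begin{equation}\label{E:Tilt}
 \gamma(-q)\ge qD-\sum_{k\in S}\frac{A_k^2}{4E_k}-\frac{8qD^2}{k_0^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $r_k=A_k(E_k+a_k)/(2E_k)\le A_k$. For deterministic $\phi$, the integral $\int_0^t\phi\,\ud w$ is centered Gaussian under $\Q$, with variance
\[
 \int_0^t\phi^2\,\ud s-r_k\iint_{[0,t]^2}e^{-E_k|s-s'|}\phi(s)\phi(s')\,\ud s\,\ud s'-\frac{A_k^2}{2E_k}\Big(\int_0^te^{-E_ks}\phi(s)\,\ud s\Big)^2 .
\]
Dropping the last term, we get $\E^\Q M_t=\bE\,\E^\Q\cX_S(B)\le\bE e^{-Y}$, where $B$ is a Brownian motion and
\[
 Y=\lambda^2\sum_{k\in S}c_kr_k\iint_{0<s<s'<t}e^{-E_k(s'-s)}\cos\big(k\cdot(B_{s'}-B_s)\big)\,\ud s\,\ud s' .
\]
This is a functional of polaron type; see \cite{BT} for related bounds. The cosine has mean $e^{-a_k(s'-s)}$, so $\bE Y/t\to D$. Adding $\int_0^\cdot v$ to $B$ changes $Y$ by at most
\[
 \lambda^2\sum_{k\in S}\frac{c_kr_k|k|}{E_k^2}\int_0^t|v|\le\frac{4D}{k_0}\sqrt t\,\|v\|_{L^2[0,t]},
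\]
because $|k|/E_k\le2/k_0$. The first claim follows from (G2). For the second, Jensen's inequality gives $\log\E M_t^{-q}\ge-q\log\E^\Q M_t-\E^\Q\log\cD$, and we use \eqref{E:Ent}.
\end{proof}

The next bound uses the fractional moment method. For polymers on $\R^d$ with long-range correlations, the power $\lambda^{2\nu}$ of the free energy was found by Lacoin \cite{Lac}.

\begin{proposition}\label{P:Half}
For all $\lambda>0$ we have $\gamma(\frac12)\le-c\,\omega(\lambda^2)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Bounded $\lambda$.}
Take $S=\{\pm(1,0,\dots,0)\}$ and $A_k=A$ small, so that $D\asymp\lambda^2A$. The covariance operator of $X$ on $L^2[0,t]$ has norm at most $4$ and trace at most $t$. By the Cauchy--Schwarz inequality and the exponential supermartingale,
\[
 \E\cD^{-1}\le\prod_w\Big(\E e^{3A^2\int_0^tX^2\ud s}\Big)^{1/2}\le e^{CA^2t}.
\]
Since $(\E M_t^{1/2})^2\le\E^\Q M_t\cdot\E\cD^{-1}$, Lemma~\ref{L:Tilt} gives $2\gamma(\frac12)\le-c\lambda^2A+C(1+\lambda^4)A^2$. Take $A=\delta\lambda^2/(1+\lambda^4)$ with $\delta$ small. Then $\gamma(\frac12)\le-c\lambda^4/(1+\lambda^4)$, which proves the claim on any bounded range of $\lambda$.

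\medskip\noindent\textbf{Step 2. Large $\lambda$.}
Let $u(0,\cdot)=1$ and view $u$ as a periodic function on $\R^d$. For $\ell\le1$ put
\[
 \phi(y)=e^{-\sqrt{1+|y/\ell|^2}},\qquad v_t=\int_{\R^d}\phi(y)u(t,y)\,\ud y,\qquad\bar v_t=\int_{[0,\ell]^d}u(t,y)\,\ud y .
\]
For fixed $\ell$, the ratio $v_t/M_t$ lies between two positive constants. So $v_t$ has moments of all real orders, with the exponents $\gamma$. The semimartingale $v$ has drift at most $C\ell^{-2}v$, since $|\Delta\phi|\le C\ell^{-2}\phi$. By \eqref{E:Riesz}, its quadratic variation has density at least $\lambda^2(c\ell^{-\beta}\bar v^2-Cv^2)$. It\^o's formula gives
\[
 \frac{\ud}{\ud t}\E v_t^{1/2}\le C(\ell^{-2}+\lambda^2)\E v_t^{1/2}-c\lambda^2\ell^{-\beta}\E\big[\bar v_t^2v_t^{-3/2}\big].
\]
Partition $\R^d$ into cubes of side $\ell$. Subadditivity of the square root, stationarity and H\"older's inequality give
\[
 \E v_t^{1/2}\le C\,\E\bar v_t^{1/2}\le C\,\E\big[\bar v_t^2v_t^{-3/2}\big]^{1/4}\,\E\big[v_t^{1/2}\big]^{3/4}.
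\]
So $\E[\bar v_t^2v_t^{-3/2}]\ge c\,\E v_t^{1/2}$, and hence $\gamma(\frac12)\le C\ell^{-2}+C\lambda^2-c\lambda^2\ell^{-\beta}$. Take $\ell=C_1\lambda^{-\nu}$ with $C_1$ large. Since $2+\nu\beta=2\nu>2$ and $\beta<2$, we obtain $\gamma(\frac12)\le-c\lambda^{2\nu}$ for large $\lambda$.
\end{proof}

\section{Upper bounds for the negative moments}\label{S:Upper}

We start with weak noise.

\begin{proposition}\label{P:Weak}
For $\lambda\le1$ and $q>0$ we have $\gamma(-q)\le C(q+q^2)\lambda^4$.
\end{proposition}

\begin{proof}
First let $\lambda\le2$ and $u(0,\cdot)=1$. Put $\pi_s=u(s,\cdot)/M_s$ and $y_s^2=\E\int|\pi_s-1|^2$. Lemma~\ref{L:Z} gives $y_s\le C\lambda$ for $s\le1$. Let $R$ be the field of Lemma~\ref{L:Sup} for the interval $[s,s+1]$. The ratio $\pi_{s+1}/(G_1*\pi_s)$ lies between $\inf R/\sup R$ and its reciprocal, and $G_1*\pi_s\le C$. Hence $y_{s+1}\le e^{-1/2}y_s+C\lambda$, and so $y_s\le C\lambda$ for all $s$. By It\^o's formula,
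\[
 -\E\log M_t=\frac{\lambda^2}{2(2\pi)^{2d}}\int_0^t\E\,Q(\pi_s-1)\,\ud s\le C\lambda^4t .
\]

Now let $M^\lambda$ be a truncation of $M_t$ and $\phi(\lambda)=-\E\log M^\lambda$. Jensen's inequality gives $0\le\phi(\lambda)\le C\lambda^4t$ for $\lambda\le2$. Gaussian integration by parts gives $\lambda\phi'(\lambda)=\E|\nabla\log M^\lambda|^2$. For $\lambda\le1$, the mean value theorem provides $\tilde\lambda\in(\lambda,2\lambda)$ with $\tilde\lambda\phi'(\tilde\lambda)\le2\phi(2\lambda)$. The variable $M^\lambda$ is an image of $M^{\tilde\lambda}$ under the Ornstein--Uhlenbeck semigroup. By Jensen's inequality and (G3),
\[
 \log\E(M^\lambda)^{-q}\le\log\E(M^{\tilde\lambda})^{-q}\le(q+q^2)\,\phi(2\lambda).
\]
Fatou's lemma removes the truncation.
\end{proof}

The following estimate is the main step towards Theorem~\ref{T:Foldy}.

\begin{proposition}\label{P:Bog}
Let $q>0$ and $\theta=\lambda^2q$. Let $0<\tau\le1$ and $N\ge\tau^{-1/2}$ satisfy
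\[
 \eta^2\coloneqq\lambda^2\tau N^\beta\le1\qquad\text{and}\qquad\theta\tau N^{-2\alpha}\le1 .
\]
Then $\gamma(-q)\le\cB(\theta)+C\theta\big(\tau^{-\beta/2}+\eta N^\beta\big)$.
\end{proposition}

\begin{proof}
Put $\epsilon^2=\lambda^2\tau^{1-\beta/2}\le\eta^2$. The claim reads $\tau\gamma(-q)\le\tau\cB(\theta)+Cq(\epsilon^2+\eta^3)$.

\medskip\noindent\textbf{Step 1. Reduction to one time interval.}
Let $B$ be a Brownian motion in $\R^d$ with $B_0$ uniform on $[-\pi,\pi]^d$. Let $\mathfrak m$ be the law of $(B_0,B_\tau)$, and put
\[
 F=\int\log Z_\tau(x,y)\,\mathfrak m(\ud x,\ud y).
\]
By the Chapman--Kolmogorov equation, $M_{n\tau}=\bE\prod_{j<n}Z^{(j)}(B_{j\tau},B_{(j+1)\tau})$, where the $Z^{(j)}$ are independent copies of $Z_\tau$. They are invariant under a common shift of both arguments by $2\pi\Z^d$. By Jensen's inequality, $\log M_{n\tau}$ is at least a sum of $n$ independent copies of $F$. So $\tau\gamma(-q)\le\log\E e^{-qF}$.

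By Lemma~\ref{L:Z}, $F$ is the $L^1$ limit of the same expression formed with truncations. By Fatou's lemma, it suffices to bound $\log\E e^{-qF}$ uniformly over truncations. From now on $F$ is the truncated functional, a smooth, convex, Lipschitz function of $\xi$.

\medskip\noindent\textbf{Step 2. The tilted law.}
Write $\xi=(\xi',\xi'')$ and $h=(h',h'')$ according to whether $|k|\le N$ or $|k|>N$. Let $\E''$ and $\nabla''$ refer to $\xi''$. Then $|h'|\le C\eta$. By (G4), $\Psi(\xi')=-\log\E''e^{-qF}$ is convex. Let $\oE$ be expectation under the law with density proportional to $e^{-\Psi(\xi')}$. Under this law, $\xi''$ is still standard Gaussian and independent of $\xi'$.

A spatial translation by $x$ rotates each cosine--sine pair of coordinates by the angle $k\cdot x$. These rotations preserve $F$ and hence $\Psi$, and they have no common fixed vector except $0$. So $\oE\xi'=0$, and (G2) gives
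\begin{equation}\label{E:SubG}
 \oE e^{a\cdot\xi'}\le e^{|a|^2/2}\qquad\text{for every vector }a.
\end{equation}
This bound does not depend on $q$.

Let $\bE_{x,y}$ and $\mathbf{Var}_{x,y}$ refer to the bridge from $x$ to $y$, and define
\[
 F_2(\xi')=\frac12\int\Big(\mathbf{Var}_{x,y}(h'\cdot\xi')-\bE_{x,y}|h'|^2\Big)\,\ud\mathfrak m .
\]
Jensen's inequality gives $\E e^{-qF_2}/\E e^{-\Psi}=\oE e^{\Psi-qF_2}\ge e^{\oE[\Psi-qF_2]}$. Bounding $-\Psi$ by (G3) in the variable $\xi''$, we obtain
\begin{equation}\label{E:Three}
 \log\E e^{-qF}\le\log\E e^{-qF_2}+q\,\oE[F_2-F]+\frac{q^2}2\,\oE|\nabla''F|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3. Expansion under the tilted law.}
In this step and the next, $O(\delta)$ denotes a random variable whose $L^r$ norm under $\oE$ is at most $C_r\delta$ for each $r<\infty$. Fix a pinned law on $[0,\tau]$, and put
\[
 Y=h'\cdot\xi'-\tfrac12|h'|^2,\qquad\cX''=e^{h''\cdot\xi''-|h''|^2/2},\qquad Z=\bE[e^Y\cX''],\qquad Z'=\bE e^Y=\E''Z .
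\]
By \eqref{E:SubG}, $\oE e^{r|Y|/\eta}\le C_r$ for every path.

Freeze $\xi'$, and let $S''$ be the set of frequencies in $\xi''$. Jensen's inequality and (G1), followed by the Cauchy--Schwarz inequality and Lemma~\ref{L:Overlap}, give
\[
 \big(\E''|Z-Z'|^r\big)^{2/r}\le\bE\Big[e^{Y(B)+Y(\widetilde B)}\big(e^{(r-1)L_{S''}}-1\big)\Big]\le C_r\epsilon^2\,\bE e^{2Y}.
\]
Hence $Z-Z'=O(\epsilon)$. The same argument shows that $\bE[e^{-Y}\cX'']=O(1)$. By the Cauchy--Schwarz inequality and Lemma~\ref{L:Z},
\[
 \frac1Z\le\frac{\bE[e^{-Y}\cX'']}{(\bE\cX'')^2}=O(1),\qquad\frac1{Z'}\le\bE e^{-Y}=O(1).
\]
Also $Z'=1+(\bE h')\cdot\xi'+O(\eta^2)$, and $|\bE h'|\le C\epsilon$ by Lemma~\ref{L:Z}. With \eqref{E:SubG}, this gives
\begin{equation}\label{E:Zone}
 Z=1+O(\epsilon+\eta^2),\qquad1/Z=O(1).
\end{equation}

On $[0,1]$, the third derivative of $s\mapsto\log\bE e^{sY}$ is bounded by $8\,\bE[|Y|^3e^{|Y|}]\,\bE e^{|Y|}=O(\eta^3)$. By Taylor's formula,
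\[
 \log Z'=(\bE h')\cdot\xi'+\tfrac12\mathbf{Var}(h'\cdot\xi')-\tfrac12\bE|h'|^2+O(\eta^3).
\]
The inequality $\log y\ge1-1/y$ gives
\[
 \log Z\ge\log Z'+\frac{Z-Z'}{Z'}-\frac{(Z-Z')^2}{ZZ'}.
\]
Both $(\bE h')\cdot\xi'$ and $(Z-Z')/Z'$ have mean zero under $\oE$, and the last term is $O(\epsilon^2)$. Integrating over the bridges with respect to $\mathfrak m$, we conclude that
\begin{equation}\label{E:Second}
 \oE[F_2-F]\le C(\epsilon^2+\eta^3).
\end{equation}

\medskip\noindent\textbf{Step 4. The gradient in the high modes.}
Let $Z(x,y)$ be the truncation for the bridge from $x$ to $y$. Let $Z^s(x,z,y)$ be the truncation for that bridge conditioned on $B_s=z$. The function
\[
 \varrho_s(z)=\iint_{\R^{2d}}\mathsf p_s(z-x)\,\mathsf p_{\tau-s}(y-z)\,\frac{Z^s(x,z,y)}{Z(x,y)}\,\ud x\,\ud y
\]
is periodic, and $\varrho_s(z)=1+O(\epsilon+\eta^2)$ by \eqref{E:Zone}. With $B$ as in Step~1, we have
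\[
 \partial_jF=\bE\bigg[h_j(B)\frac{e^{h\cdot\xi-|h|^2/2}}{Z(B_0,B_\tau)}\bigg]
 =\lambda\sqrt{2c_k}\int_0^\tau\varphi_l(s)\fint\cos(k\cdot z)\big(\varrho_s(z)-1\big)\,\ud z\,\ud s,
\]
and similarly for sines. Here we conditioned on $B_s$ modulo $2\pi\Z^d$, which is uniform and independent of the increments of $B$. By Bessel's inequality and the assumption $\theta\tau N^{-2\alpha}\le1$,
\begin{equation}\label{E:Third}
 q^2\,\oE|\nabla''F|^2\le Cq^2\lambda^2N^{-2\alpha}\tau(\epsilon^2+\eta^4)\le Cq(\epsilon^2+\eta^3).
\end{equation}

\medskip\noindent\textbf{Step 5. The Gaussian integral.}
Let $\Sigma_0=\int\bE_{x,y}[h'\otimes h']\,\ud\mathfrak m$ and $\Sigma_1=\int(\bE_{x,y}h')^{\otimes2}\,\ud\mathfrak m$. Then $0\le\Sigma\coloneqq\Sigma_0-\Sigma_1\le\Sigma_0$, and $\tr\Sigma_1\le C\epsilon^2$ by Lemma~\ref{L:Z}. We have $F_2=\frac12\xi'\cdot\Sigma\xi'-\frac12\tr\Sigma_0$. The function $\psi(x)=x-\log(1+x)$ is convex and increasing on $[0,\infty)$, so
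\begin{equation}\label{E:First}
 \log\E e^{-qF_2}=\frac q2\tr\Sigma_1+\frac12\tr\psi(q\Sigma)\le Cq\epsilon^2+\frac12\tr\psi(q\Sigma_0).
\end{equation}
Since $B_0$ is uniform, $q\Sigma_0$ is block diagonal, with two blocks for each pair $\{k,-k\}$. Each is a compression, to a subspace of $L^2[0,\tau]$, of the convolution with $\theta c_ke^{-a_k|s|}$. The symbol of this convolution is $b_k(y)=2\theta a_kc_k/(a_k^2+y^2)$.

We apply Berezin's argument \cite{Ber}. Let $e_i$ be orthonormal eigenfunctions of a block, with unitary Fourier transforms $\widehat e_i$. The eigenvalues are $\int b_k|\widehat e_i|^2$, and $\sum_i|\widehat e_i|^2\le\tau/(2\pi)$ by Bessel's inequality. By Jensen's inequality, the block contributes at most
\[
 \frac\tau{2\pi}\int_\R\psi(b_k(y))\,\ud y=\tau\Big(\theta c_k+a_k-\sqrt{a_k^2+2\theta a_kc_k}\Big)
\]
to $\tr\psi(q\Sigma_0)$. Hence $\frac12\tr\psi(q\Sigma_0)\le\tau\cB(\theta)$. Inserting \eqref{E:Second}, \eqref{E:Third} and \eqref{E:First} into \eqref{E:Three} completes the proof.
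\end{proof}

\section{Proof of Theorems~\ref{T:Low} and~\ref{T:Foldy}}\label{S:End}

In this section $\theta=\lambda^2q$, and
\[
 K=\theta^{1/(2\alpha+2)},\qquad\zeta=\lambda^2K^{\beta-2},\qquad\text{so that}\quad\theta K^\beta=K^{d+2}=\theta^{\nu_-}.
\]
We have $\cB(\theta)=\sum_{k\ne0}K^2\Phi(k/K)$, where $\Phi(x)=\frac12(a+b-\sqrt{a^2+2ab})$ with $a=|x|^2/2$ and $b=(2\pi)^{-d}|x|^{-2\alpha}$. Now $\Phi(x)\asymp\min(|x|^{-2\alpha},|x|^{-4\alpha-2})$, which is radially decreasing and integrable because $2\alpha<d<4\alpha+2$. It follows that
\begin{equation}\label{E:Basym}
 \cB(\theta)\asymp\min(\theta^2,\theta^{\nu_-}),\qquad\lim_{\theta\to\infty}\theta^{-\nu_-}\cB(\theta)=\int_{\R^d}\Phi=\cB_* .
\end{equation}
To evaluate the integral, substitute $y=2b/a$ and use, with $s=\nu_-\in(1,2)$,
\[
 \int_0^\infty y^{-s-1}\Big(1+\frac y2-\sqrt{1+y}\Big)\ud y=\frac{\Gamma(-s)\Gamma(s-\frac12)}{2\sqrt\pi}.
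\]

Let $\theta\ge1$ and $T\ge2$. In \eqref{E:Tilt} take $S=\{k:K/T\le|k|\le TK\}$ and $E_k=(a_k^2+2\theta a_kc_k)^{1/2}$. Then
\[
 \frac{\theta c_kA_k}{2E_k}-\frac{A_k^2}{4E_k}=\frac{A_k^2}{4a_k}=K^2\Phi(k/K),
\]
and $D\le C\lambda^2(TK)^\beta$. Therefore
\begin{equation}\label{E:LowerK}
 \gamma(-q)\ge\sum_{K/T\le|k|\le TK}K^2\Phi(k/K)-CT^{2\beta+2}\,\zeta\,K^{d+2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Foldy}]
Since $\zeta^{-\nu/2}=(q\lambda^{-\nu d})^{1/(2\alpha+2)}$, the hypotheses say that $K\to\infty$ and $\zeta\to0$. By \eqref{E:LowerK}, the lower limit of $\gamma(-q)/K^{d+2}$ is at least $\int_{1/T\le|x|\le T}\Phi$.

For the upper bound, apply Proposition~\ref{P:Bog} with $\tau=TK^{-2}$ and $N=T^{1/(2\alpha)}K$. Then $\theta\tau N^{-2\alpha}=1$ and $\eta^2=T^{1+\beta/(2\alpha)}\zeta\to0$. By \eqref{E:Basym}, the upper limit is at most $\cB_*+CT^{-\beta/2}$. Let $T\to\infty$ in both bounds.
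\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Low}]
Let $q\ge1$. Convexity, $\gamma(0)=0$ and Proposition~\ref{P:Half} give
\begin{equation}\label{E:Lin}
 \gamma(-q)\ge2q\,|\gamma(\tfrac12)|\ge cq\,\omega(\lambda^2).
\end{equation}

\noindent\textbf{Case I: $\theta\le1$.}
Then $\lambda\le1$, and Proposition~\ref{P:Weak} gives $\gamma(-q)\le C\theta^2$. Apply \eqref{E:Tilt} with $S=\{\pm(1,0,\dots,0)\}$ and $A_k=\delta\theta$. Since $q\lambda^4\le1$, this gives $\gamma(-q)\ge(c\delta-C\delta^2)\theta^2$. Taking $\delta$ small and using \eqref{E:Lin}, we obtain \eqref{E:Neg}.

\medskip\noindent\textbf{Case II: $\theta\ge1$.}
Proposition~\ref{P:Bog} applies with $N=\max(K,\lambda^\nu)$ and $\tau=N^{-2}$. It gives $\gamma(-q)\le\cB(\theta)+C\theta N^\beta$. If $N=K$, then $\theta N^\beta\asymp\cB(\theta)$. Otherwise $\lambda\ge1$ and $\theta N^\beta=q\lambda^{2\nu}\asymp q\,\omega(\lambda^2)$. This is the upper bound in \eqref{E:Neg}.

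For the lower bound, by \eqref{E:Lin} it remains to show $\gamma(-q)\ge cK^{d+2}$. If $\zeta$ is below a small constant $c_0$, this follows from \eqref{E:LowerK} with $T=2$. If $\zeta\ge c_0$, then $\lambda^2\ge c_0$ and $K\le C\lambda^\nu$. Hence $K^{d+2}\le Cq\,\omega(\lambda^2)$, and \eqref{E:Lin} suffices.

\medskip
It remains to prove \eqref{E:Mid}. Write $\omega=\omega(\lambda^2)$. We have $\cE(\lambda^2)\le C\omega$, and $\cB(\lambda^2)\le C\omega$ because $\nu_-\le\nu$. So $\gamma(2)$ and $\gamma(-1)$ are at most $C\omega$, while $\gamma(\frac12)\le-c\,\omega$. Difference quotients of a convex function are monotone. Therefore
\[
 2|\gamma(\tfrac12)|\le\frac{\gamma(p)}{p-1}\le\gamma(2)\quad\text{on }[\tfrac12,2]\setminus\{1\},\qquad
 2|\gamma(\tfrac12)|\le\frac{\gamma(p)}{-p}\le\gamma(-1)\quad\text{on }[-1,\tfrac12]\setminus\{0\},
\]
which gives \eqref{E:Mid}.
\end{proof}

\appendix

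\section{Proof of Lemmas~\ref{L:Form} and~\ref{L:Hartree}}\label{S:App}

\begin{proof}[Proof of Lemma~\ref{L:Form}]
By density we may take $g_1,g_2$ smooth, with $\|g_i\|_{(\ell)}\le1$. Comparing Fourier coefficients shows that $f=-C_\alpha\int_0^\infty s^\alpha\Delta G_s\,\ud s$. For $j=1,2$ and all $s>0$,
\begin{equation}\label{E:Heat}
 \|\nabla^jG_s\|_r\le Cs^{-j/2-d/2+d/(2r)}.
\end{equation}
Since $\beta<\min(2,d)$, there are $r_1,r_2\in[2,\infty)$ with $\beta-1<d/r_1<1$ and $d/r_2<\beta$. Let $r_1',r_2'$ be their conjugate exponents. The H\"older and Gagliardo--Nirenberg inequalities give
\[
 \|\nabla(g_1g_2)\|_{r_1'}\le C\ell^{-1-d/r_1},\qquad\|g_1g_2\|_{r_2'}\le C\ell^{-d/r_2}.
\]
Integrate by parts once for $s\le\ell^2$. For every signed measure $\varsigma$ we obtain
\[
 [f*\varsigma]_\ell\le C\ell^{-1-d/r_1}\int_0^{\ell^2}s^\alpha\|\nabla G_s*\varsigma\|_{r_1}\ud s
 +C\ell^{-d/r_2}\int_{\ell^2}^\infty s^\alpha\|\Delta G_s*\varsigma\|_{r_2}\ud s .
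\]
For $\varsigma=\sigma$, \eqref{E:Heat} bounds the integrands by $Cs^{-1+(1+d/r_1-\beta)/2}$ and $Cs^{-1-(\beta-d/r_2)/2}$. Both terms are then at most $C\ell^{-\beta}$.

For $2\le r<\infty$ the space $L^r$ has type $2$, which gives $\bE\|\phi*(\sigma_m-\sigma)\|_r^2\le C_r\|\phi\|_r^2/m$. With Minkowski's inequality, the same computation proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Hartree}]
Constant functions show that $\cE\ge0$. By \eqref{E:Hardy}, $\cE(\theta)\le C(1+\theta)^\nu$ and maximizing sequences are bounded in $H^1$. On $H^1$-bounded sets, \eqref{E:Hardy} also gives $|Q(g^2)-Q(\tilde g^2)|\le C\|g-\tilde g\|_2$. So the supremum is attained, by Rellich's theorem. As a finite supremum of nondecreasing affine functions, $\cE$ is nondecreasing and continuous.

Write a normalized $g$ as $a+\phi$, with $a$ constant and $\int\phi=0$. The form $Q$ ignores constants. By Lemma~\ref{L:Form} with $\ell=1$ and Poincar\'e's inequality,
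\[
 Q(g^2)\le8a^2Q(\phi)+2Q(\phi^2)\le C\|\nabla g\|_2^2 .
\]
So $\cE$ vanishes for small $\theta$.

Let $Q_*$ be the form with kernel $\kappa|x|^{-\beta}$ on $\R^d$. Dilating any test function shows that $\cE_*>0$, because $\beta<2$. Shrink a compactly supported test function by the factor $\theta^{-\nu/2}$ and place it on the torus. By \eqref{E:Riesz} and $\nu>1$, this gives $\liminf\theta^{-\nu}\cE(\theta)\ge\cE_*$. In particular $\cE_*<\infty$.

Conversely, scaling shows that every $\phi\in H^1(\R^d)$ with $\|\phi\|_2\le1$ satisfies
\begin{equation}\label{E:Eucl}
 \frac\theta2Q_*(\phi^2)-\frac12\|\nabla\phi\|_2^2\le\theta^\nu\cE_*\|\phi\|_2^2 .
\end{equation}
Fix $\delta\in(0,1)$. Choose a smooth even function $0\le\chi\le1$, supported in the unit ball, with $\int\chi^4>(1-\delta)\int\chi^2$. For normalized $g\in H^1(\T^d)$, apply \eqref{E:Eucl} to $\phi=g\chi(\cdot-z)$. Then integrate over $z\in\T^d$ and divide by $\int\chi^2$. The term $\|\phi\|_2^2$ becomes $1$, and $\|\nabla\phi\|_2^2$ becomes $\|\nabla g\|_2^2+C_\delta$. The interaction kernel becomes $\kappa|x|^{-\beta}(\chi^2*\chi^2)(x)/\int\chi^2$, which is at least $(1-\delta)f(x)-C_\delta$ by \eqref{E:Riesz}. Hence
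\[
 \cE((1-\delta)\theta)\le\theta^\nu\cE_*+C_\delta(1+\theta).
\]
Divide by $\theta^\nu$, let $\theta\to\infty$, and then let $\delta\to0$.
\end{proof}

\end{document}
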